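\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof. }}
\def\St{\mathrm{St}}

\begin{document}

\title{On the lengths of holes in graphs of large girth\\ that are not 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An induced cycle with at least four vertices is called a hole. Wu, Xu and Xu conjectured, and it is now known, that a graph of girth $2l+1\ge 5$ which is not 3-colorable has an odd hole of a second length. We show that the number of odd hole lengths is in fact exponential in the girth. There are absolute constants $\varepsilon>0$ and $g_0$ such that every graph $G$ with girth $g\ge g_0$ and $\chi(G)\ge 4$ has holes of at least $(\chi(G)-2)^{\varepsilon g}$ consecutive odd lengths. We also show that every graph with girth $g\ge 6000$ and minimum degree $\delta\ge 3$ has holes of at least $(\delta-1)^{g/120}$ consecutive even lengths. The thresholds 4 and 3 are best possible, and so are both bounds, up to the constants in the exponents. As corollaries, a conjecture of Chen on graphs with $t$ odd hole lengths holds for all $t$ once the girth exceeds an absolute constant, and girth of order $\log q$ forces a graph that is not 3-colorable to have holes of every length modulo $q$.
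\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $\chi(G)$ for its chromatic number, $\delta(G)$ for its minimum degree, and $G[S]$ for the subgraph induced by a set $S$. We often identify an induced subgraph with its vertex set. Distance in $G$ is denoted by $d_G$, and $B_G(S,t)$ is the set of vertices at distance at most $t$ from $S$. When $S$ is a single vertex, this set is a {\em ball} of radius $t$. Two disjoint sets are {\em adjacent} if some edge joins them, and {\em anticomplete} otherwise. The length of a path $P$ is $\ell(P)$, and $[n]=\{1,\ldots,n\}$.

The {\em girth} of $G$ is the least length of a cycle of $G$, and a {\em hole} is an induced cycle with at least four vertices. For a real number $m>0$, an {\em $m$-progression} is a set $\{a,a+2,\ldots,a+2(n-1)\}$ of integers with $n\ge m$. We say that $G$ has holes of {\em $m$ consecutive odd} (resp. {\em even}) {\em lengths} if its hole lengths include an $m$-progression of odd (resp. even) numbers.

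Much is known about the holes forced by a very large chromatic number. Graphs of bounded clique number and large chromatic number have odd holes \cite{SS1}, long odd holes \cite{CSSS}, and holes of every length modulo a given integer \cite{SS10}. If they are triangle-free, they have holes of many consecutive lengths \cite{SS4}. In the last three results, the chromatic number that is required grows with the length, the modulus or the number of lengths that one asks for.

A different problem is to decide which holes appear as soon as three colors do not suffice. For example, it is open whether a graph with no induced cycle of length divisible by 3 is 3-colorable, although Bonamy, Charbit and Thomass\'e \cite{BCT} bounded its chromatic number. Extending a conjecture of Plummer and Zha, Wu, Xu and Xu \cite{WXX} conjectured that, for $l\ge2$, a graph of girth $2l+1$ with no longer odd hole is 3-colorable. This was proved by Chudnovsky and Seymour \cite{CS} for $l=2$, by Wu, Xu and Xu \cite{WXX2} for $l=3$, by Wang and Wu \cite{WW} for $l=4$, and by Chen \cite{Chen} for $l\ge5$. The analogue for girth $2l$ and even holes was proved by Chen \cite{Chen2} for $l\ge5$ and by Wang and Wu \cite{WW2} for $l=4$. Each of these theorems allows just one hole length of the relevant parity. For several lengths, Chen proposed the following.

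\begin{conjecture}\label{conj-chen}{\em (\cite{Chen})}
Let $l\ge2$. If $G$ has girth $2l+1$ and its odd holes have $t$ different lengths, then $\chi(G)\le t+2$.
\end{conjecture}

Our main theorem shows that three colors suffice even when $t$ is exponential in the girth, and that the lengths forced by a fourth color can be taken to be consecutive odd numbers.

\begin{theorem}\label{thm-odd}
There are constants $\varepsilon>0$ and $g_0$ with the following property. If $g\ge g_0$, and $G$ is a graph of girth at least $g$ with $\chi(G)\ge4$, then $G$ has holes of $(\chi(G)-2)^{\varepsilon g}$ consecutive odd lengths.
\end{theorem}

For even holes, a condition on the degrees is enough.

\begin{theorem}\label{thm-even}
If $g\ge6000$, and $G$ is a graph of girth at least $g$ with $\delta(G)\ge3$, then $G$ has holes of $(\delta(G)-1)^{g/120}$ consecutive even lengths.
\end{theorem}

Odd cycles show that the numbers 4 and 3 cannot be lowered. For $k\ge3$, the argument of Erd\H{o}s \cite{Erd} gives graphs of girth at least $g$ and chromatic number $k+1$ with $k^{O(g)}$ vertices. These graphs and their critical subgraphs show that both bounds are optimal up to the constants in the exponents.

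Theorem~\ref{thm-even} is an induced counterpart of a theorem of Sudakov and Verstra\"ete \cite{SV}, who found cycles of $\Omega(d^{\lfloor (g-1)/2\rfloor})$ consecutive even lengths in graphs of girth $g$ and average degree $d$. For induced cycles, the closest earlier results that we know are the following two. Aravind et al.\ \cite{ACC} proved that a graph of minimum degree $d\ge2$ and girth at least $16s+5$ has a hole of length at least $3+d(d-1)^s$. Chudnovsky and Maier \cite{CM} proved that a graph of large treewidth, with no large clique or induced biclique, has holes of many lengths. Neither result controls the parity or the spacing of the lengths.

The constants in our proof satisfy $g_0\ge6000$ and $1/g_0\le\varepsilon\le1/120$. So the two theorems have the following immediate consequences.

\begin{corollary}
Let $G$ have girth at least $g\ge g_0$, and suppose that its odd holes have at most $t$ different lengths, where $t\ge1$. Then $\chi(G)\le 2+t^{1/(\varepsilon g)}$. In particular, $\chi(G)\le3$ if $t<2^{\varepsilon g}$, and Conjecture~$\ref{conj-chen}$ holds for every $t$ when $2l+1\ge g_0$.
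\end{corollary}

\begin{corollary}
Let $q\ge2$. A graph of girth at least $\max\{g_0,\varepsilon^{-1}\log_2q\}$ either is $3$-colorable or has holes of all lengths modulo $q$. A graph of girth at least $6000$ with no hole of length divisible by $3$ is $2$-degenerate, and hence $3$-colorable.
\end{corollary}

We derive Theorem~\ref{thm-odd} from a structural statement. Call a nonempty set $K\subseteq V(G)$ {\em reducible} if $G[K]$ is bipartite, each vertex of $K$ has at most one neighbor outside $K$, and the vertices of $K$ having such a neighbor are pairwise nonadjacent.

\begin{theorem}\label{thm-structure}
There are constants $\varepsilon>0$ and $g_0$ with the following property. Let $g\ge g_0$ and $k\ge3$, and let $G$ be a graph of girth at least $g$ with $\delta(G)\ge k$. Then $G$ has a reducible set, or has holes of $(k-1)^{\varepsilon g}$ consecutive odd lengths.
\end{theorem}

\noindent{\em Proof of Theorem~$\ref{thm-odd}$, assuming Theorem~$\ref{thm-structure}$.} Let $k=\chi(G)-1$. We may replace $G$ by a minimal induced subgraph that is not $k$-colorable, so that $\delta(G)\ge k$. Suppose that $K$ is a reducible set. Take a $k$-coloring of $G-K$, and color $G[K]$ properly with 1 and 2. Then give color 3 to each vertex of $K$ that has the same color as its neighbor outside $K$. The result is a $k$-coloring of $G$, which is impossible. So the second outcome of Theorem~\ref{thm-structure} holds. \qed

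In Section 2 we find an induced subgraph, called a frame, in which chords are easy to avoid. The construction partitions the graph into trees around distant centers, a standard device for graphs of large girth (see \cite{Tho,Mad}), and then samples the trees at random, as in recent work on induced subdivisions \cite{GH,KW}. The feature we add is that certain pairs of adjacent branch vertices are preserved; they are the source of the difference 2. In Section 3 we prove Theorem~\ref{thm-even} by placing many pairs of alternative routes around one cycle, in the spirit of the adjusters of Liu and Montgomery \cite{LM}. In Section 4 we prove Theorem~\ref{thm-structure}. There we use a Menger-type theorem for two distant paths \cite{AHJ,GP}, and an extremal choice of a cutset modeled on an argument of Aboulker et al.\ \cite{ART} for double star cutsets.

\section{Frames in graphs of large girth}

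The following facts will be used repeatedly.

\begin{proposition}\label{girth}
Let $G$ have girth at least $g$, and let $T$ be a connected subgraph of diameter $t$, where $2t+1<g$.
\begin{itemize}
\item[$(a)$] Two paths of $G$ with the same ends are equal if their lengths add up to less than $g$.
\item[$(b)$] $T$ is an induced tree of $G$.
\item[$(c)$] If $P$ is a shortest path between its ends in some subgraph containing $T$, then $P\cap T$ is empty or a path.
\end{itemize}
\end{proposition}
\pf The union of two distinct paths with the same ends contains a cycle, which gives $(a)$. The graph $G[V(T)]$ has diameter at most $t$, so if it had a cycle, it would have one of length at most $2t+1$. This gives $(b)$. For $(c)$, the segment of $P$ between two vertices of $T$ has length at most $t$, and so lies in $T$ by $(a)$. \qed

Throughout, $r\ge100$ is an integer. An {\em $(r,D)$-frame} in $G$ is a nonempty induced subgraph $F$, together with a partition of $V(F)$ into sets called {\em nodes}. Each node induces a tree of diameter at most $5r$ and is either a {\em station} or a {\em switch}, and the following hold.
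\begin{itemize}
\item[(F1)] The stations are pairwise anticomplete, and so are the switches.
\item[(F2)] Each switch $c$ consists of an edge $u_cv_c$ and four paths of positive length, its {\em legs}. Legs 1 and 2 start at $u_c$, legs 3 and 4 start at $v_c$, and the legs are otherwise disjoint. Exactly four edges of $F$ leave $c$. For $i\in[4]$, one of them joins the leaf at the end of leg $i$ to a station $S_i(c)$, and these four stations are distinct.
\item[(F3)] Each station is adjacent to at least $D$ switches.
\end{itemize}

Given an integer $k$, the {\em deficiency} of a vertex $v$ in a graph $J$ is $\max\{k-\deg_J(v),0\}$.

\begin{lemma}\label{frame}
Let $k\ge3$, and let $J$ be a nonempty graph of girth at least $51r$. Suppose that the deficiencies of the vertices in any ball of radius $2r$ in $J$ add up to at most $2$. Then $J$ has a bipartite $(r,100(k-1)^{r/2})$-frame in which all nodes have diameter at most $4r$ and all legs have length at least $2$.
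\end{lemma}
\pf If some induced subgraph of $J$ has minimum degree greater than $k$, replace $J$ by an induced subgraph of largest minimum degree, and $k$ by that degree. We may thus assume that $J$ is $k$-degenerate. Orient $J$ so that every vertex has at most $k$ out-neighbors. Put
$$D=100(k-1)^{r/2},\qquad M=(k-1)^{r-4},\qquad p=\frac3M,\qquad q=\frac1{96kr}.$$
Since $k\le(k-1)^2$ and $921600r<2^{r/2-6}$ for $r\ge100$, we have
\begin{equation}\label{pq}
Dp<q/32.
\end{equation}

Take a maximal set of vertices at pairwise distance greater than $2r$, call them {\em centers}, and order them. Assign every vertex to its nearest center, breaking ties by the order. Let $V_z$, the {\em cell} of $z$, be the set assigned to $z$. Then $B_J(z,r)\subseteq V_z\subseteq B_J(z,2r)$, and a shortest path from a vertex of $V_z$ to $z$ stays in $V_z$. By Proposition~\ref{girth}$(b)$,
\begin{equation}\label{cells}
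\mbox{a cell, together with any set of cells adjacent to it, induces a tree.}
\end{equation}

Fix a center $z$, and root the tree $B_J(z,2r)$ at $z$. If $z$ has deficiency $j$, then it has at least $3-j$ children, while at most $2-j$ other vertices of the ball have positive deficiency. So $z$ has a child $w$ such that $w$ and all its descendants have degree at least $k$ in $J$. Choose distinct children $w_1,u$ of $w$, distinct children $w_2,v$ of $u$, and distinct children $w_3,w_4$ of $v$.

Each $w_i$ has at least $M$ descendants at depth $r$, all in $V_z$. At or below each of them there is a leaf of the tree $J[V_z]$, and this leaf has a neighbor in another cell. By (\ref{cells}), different leaves give different cells. We therefore obtain four disjoint lists of $M$ cells each, such that every cell in the $i$th list is joined to $V_z$ at a descendant of $w_i$ of depth at least $r$. Fix such ordered lists for every center.

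Independently, color each cell red with probability $p$, blue with probability $q$, and white otherwise. Also give each center $z$ an independent uniform label $s(z)\in\{0,1\}$.

Suppose that $V_z$ is blue and that each of its lists contains a red cell. Let $z_i$ be the center of the first red cell in the $i$th list. By (\ref{cells}), the cells of $z,z_1,\ldots,z_4$ induce a tree. Let $T_z$ be its smallest subtree containing $z_1,\ldots,z_4$. Then $T_z\cap V_z$ consists of the edge $uv$ and four legs as in (F2), with $w_i$ on leg $i$, and each leg has length at least $r-3$. Also
$$|V(T_z)|\le(8r-6)+4(2r+1)<16r.$$
Call such a center $z$ {\em successful} if, in addition,
\begin{itemize}
\item[(i)] every out-neighbor of a vertex of $T_z$ lies in one of these five cells or in a white cell, and
\item[(ii)] $d_{T_z}(u,z_i)\equiv s(z_i)\pmod 2$ for all $i\in[4]$.
\end{itemize}

Given that $V_z$ is blue, all four lists contain a red cell with probability at least $1-4e^{-3}>3/4$. Condition further on $z_1,\ldots,z_4$, which determines $T_z$. Any cell other than the five is now non-white with probability $p+q$ or $q/(1-p)$, and both are at most $2q$. So (i) fails with probability at most $16r\cdot k\cdot2q=1/3$. Independently, (ii) holds with probability $1/16$. Hence each center is successful with probability at least $q/32$. By (\ref{pq}) and linearity of expectation, there is an outcome in which
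\begin{equation}\label{count}
\#\{\mbox{successful centers}\}>D\cdot\#\{\mbox{red cells}\}.
\end{equation}

Fix this outcome. While some remaining red cell meets $T_z$ for fewer than $D$ of the remaining successful centers $z$, discard that cell and those centers. This preserves (\ref{count}), so some successful center survives. Let $F$ be induced by the vertices of the surviving trees $T_z$. Its switches are the sets $V(T_z)\cap V_z$, and its stations are its intersections with the surviving red cells. A station is a union of paths to the center of its cell. So every node is a tree of diameter at most $4r$.

Consider an edge between two different nodes, oriented from $a$ to $b$, and choose a surviving $z$ with $a\in V(T_z)$. The cell of $b$ is not white, so by (i) it is one of the five cells meeting $T_z$. By (\ref{cells}), $ab$ is one of the four edges of $T_z$ that leave $V_z$. This proves (F1) and (F2), and (F3) holds by construction.

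Finally, color a vertex of a switch $c$ by the parity of its distance to $u_c$, and color a vertex $a$ of a station with center $z'$ by the parity of $s(z')+d_J(a,z')$. By (ii), this is a proper 2-coloring of $F$. \qed

\section{Proof of Theorem~\ref{thm-even}}

Let $F$ be an $(r,D)$-frame in a graph of girth at least $51r$. Its {\em node graph} has the nodes as vertices, with two nodes joined when they are adjacent in $F$. By (F1) and (F2), this graph is bipartite, and each of its edges comes from exactly one edge of $F$.

For a station $S$, let $\St_F(S)$ be the subgraph induced by $S$, the switches adjacent to $S$, and the stations adjacent to those switches. Its diameter is at most $25r+4$, so Proposition~\ref{girth} applies to it, and it is a tree. In particular, each component of $\St_F(S)-S$ consists of one switch and its three other stations. We call these components the {\em branches} at $S$.

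A path or cycle of $F$ is {\em straight} if its intersection with every node is empty or a path. Since nodes are connected, a path of the node graph can be followed by a straight path of $F$, with any prescribed ends in its first and last nodes. A straight path or cycle has no chord inside a node, because nodes are trees. An edge between two nodes is incident with a leaf of a switch, and that leaf has degree 2 in $F$. Consequently,
\begin{equation}\label{straight}
\parbox{0.85\textwidth}{every straight cycle is a hole, and every chord of a straight path joins a station to an end of the path that lies in a switch.}
\end{equation}

A {\em ring of size $n$} in $F$ consists of pairwise disjoint sets of nodes $L_0,\ldots,L_n$, vertices $a_0,\ldots,a_n$, and paths $P_i,P_i'$ for $0\le i\le n$, with the following properties. Indices are taken modulo $n+1$.
\begin{itemize}
\item[(R1)] The vertex $a_i$ lies in a station $A_i\in L_i$.
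\item[(R2)] $P_i$ and $P_i'$ are straight paths from $a_i$ to $a_{i+1}$ with the same last edge, and $L_i$ is the set of nodes met by $(P_i\cup P_i')-a_{i+1}$. Moreover, $P_0=P_0'$.
\item[(R3)] For any $w$ consecutive indices in $[n]$, the paths obtained by concatenating one of $P_i,P_i'$ for each of these indices have lengths that include a $(w-16r)/2$-progression, provided that $w>16r$.
\end{itemize}
Choosing one of $P_i,P_i'$ for every $i$ always gives a straight cycle.

\begin{lemma}\label{ring}
If $D\ge300r$, then $F$ has a ring of size greater than $D/6-1$.
\end{lemma}
\pf For a set $U$ of stations, let $F\langle U\rangle$ be induced by the stations in $U$ and the switches whose four stations all belong to $U$. We construct sets of stations $U_0\supsetneq U_1\supsetneq\cdots$ and vertices $a_0,a_1,\ldots$ such that $F_i=F\langle U_i\rangle$ is connected and $a_i$ lies in a station $A_i\in U_i$. Start with any component $F_0$ of $F$ and any vertex $a_0$ in one of its stations. We perform step $i$ as long as every station of $F_i$ is adjacent to at least $D/2$ switches of $F_i$.

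\begin{claim}\label{routes}
At step $i$ there is an integer $t_i\in[16r]$ with the following property. For either choice of $\Delta\in\{t_i,t_i+2\}$, there are straight paths $P_i,P_i'$ in $F_i$, from $a_i$ to a vertex $a_{i+1}$ of a station $A_{i+1}$, such that
\begin{itemize}
\item[$(a)$] they have the same last edge, they meet $A_{i+1}$ only in $a_{i+1}$, and $\ell(P_i')-\ell(P_i)=\Delta$;
\item[$(b)$] the stations met by $(P_i\cup P_i')-a_{i+1}$ are those met by two shortest paths of $F_i$, together with one further station.
\end{itemize}
\end{claim}
\pf For each $S\in U_i$, take a shortest path $R_S$ from $a_i$ to $S$ in $F_i$. If it has positive length, mark the switch containing its penultimate vertex. At most $|U_i|$ switches are marked, whereas $F_i$ has at least $|U_i|D/8$ switches. So there are a station $T$ and a set $\mathcal C$ of at least $D/8-1>36r$ unmarked switches of $F_i$ with $S_1(c)=T$ for all $c\in\mathcal C$. Write $W=\St_{F_i}(T)$.

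Let $c\in\mathcal C$. The only switch of $W$ adjacent to $S_3(c)$ is $c$. Since $c$ is unmarked, the penultimate vertex of $R_{S_3(c)}$, if there is one, lies outside $W$. By Proposition~\ref{girth}$(c)$,
\begin{equation}\label{last}
\mbox{$R_{S_3(c)}$ is straight and meets $W$ only in its last vertex.}
\end{equation}
Extend this path through $S_3(c)$ and leg 3 of $c$ to $v_c$, and call the result $Q_c$. If $h$ is the distance from $a_i$ to $W$ in $F_i$, then
$$h\le\ell(Q_c)\le h+(25r+4)+(10r+1).$$
There are at most $36r$ possible lengths. So $\ell(Q_c)=\ell(Q_e)$ for two distinct switches $c,e\in\mathcal C$. Let $t_i=d_W(u_c,u_e)$. Then $1\le t_i\le15r+2$.

Let $j=2$ if $\Delta=t_i$, and let $j=4$ if $\Delta=t_i+2$. Put $A_{i+1}=S_j(e)$, and let $a_{i+1}$ be its vertex adjacent to $e$. Let $P_i$ be $Q_e$ followed by the path of $W$ from $v_e$ to $a_{i+1}$. Let $P_i'$ be $Q_c$ followed by the path of $W$ from $v_c$ to $a_{i+1}$. Inside $W$, the first visits the nodes $S_3(e),e,S_j(e)$ in order, and the second visits $S_3(c),c,T,e,S_j(e)$. By (\ref{last}), both are straight paths, and $(b)$ holds.

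If $j=2$, the paths reach $u_e$ after $\ell(Q_e)+1$ and $\ell(Q_c)+1+t_i$ steps respectively, and then coincide. If $j=4$, they reach $v_e$ after $\ell(Q_e)$ and $\ell(Q_c)+t_i+2$ steps, and then coincide. This proves $(a)$. \qed

We take $\Delta=t_i$ if the value $t_i$ occurs an even number of times among $t_0,\ldots,t_{i-1}$, and $\Delta=t_i+2$ otherwise. Let $L_i$ be the set of nodes met by $(P_i\cup P_i')-a_{i+1}$. Let $F_{i+1}$ be the component of $F\langle U_i\setminus L_i\rangle$ containing $a_{i+1}$, and let $U_{i+1}$ be its set of stations. This completes step $i$. Every switch in $L_i$ is adjacent to a station in $L_i$, so $F_{i+1}$ contains no node of $L_i$. Thus $L_0,L_1,\ldots$ are pairwise disjoint.

\begin{claim}\label{loss}
A station $S\in U_{i+1}$ is adjacent to at most three switches that lie in $F_i$ but not in $F_{i+1}$.
\end{claim}
\pf Such a switch has a station in $L_i$, and this station lies in the corresponding branch of $\St_{F_i}(S)$. The two shortest paths in Claim~\ref{routes}$(b)$ avoid $S$. By Proposition~\ref{girth}$(c)$, each of them meets at most one branch at $S$. The one further station also lies in at most one branch. \qed

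The sets $U_i$ are nonempty and strictly decreasing, so the process stops. That is, for some $N$, a station $S\in U_N$ is adjacent to fewer than $D/2$ switches of $F_N$. Let $f$ be the first step at which $S$ loses a switch, and let $c^*$ be a switch that it loses then. Since $S$ loses more than $D/2$ switches in all, Claim~\ref{loss} gives $N-f>D/6$.

The switch $c^*$ is adjacent to $S$ and to a station in $L_f$. Hence the nodes of $F_N$, together with $c^*$ and $L_f$, form a connected set in the node graph. This set is disjoint from $L_{f+1},\ldots,L_{N-1}$. It contains a path from $A_N$ to the switch from which $P_f$ enters $a_{f+1}$. Following this path and then the last edge of $P_f$, we get a straight path from $a_N$ to $a_{f+1}$. We use it as the path of index 0 of a ring, and renumber the steps $f+1,\ldots,N-1$ as $1,\ldots,n$. Then $n>D/6-1$, and (R1) and (R2) hold.

To check (R3), consider $w$ consecutive steps. Among those with a given value $t_i=t$, the differences $\ell(P_i')-\ell(P_i)$ alternate between $t$ and $t+2$. There are at most $16r$ values of $t$. So we can form at least $(w-16r)/2$ disjoint pairs of steps, each having differences $t$ and $t+2$ for some $t$. Use $P_i'$ at exactly one step of each pair, and $P_i$ at all other steps. The two options for a pair give total lengths differing by exactly 2, and the pairs can be set independently. This proves (R3). \qed

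We can now prove Theorem~\ref{thm-even}. Let $k=\delta(G)$, $r=\lceil g/60\rceil$ and $m=(k-1)^{r/2}$. Then $r\ge100$, $g\ge51r$ and $m\ge2^{r/2}\ge6r$. By Lemma~\ref{frame}, $G$ has a bipartite $(r,100m)$-frame. By Lemma~\ref{ring}, this frame has a ring of size $n>16m$. By (R3) and (\ref{straight}), its hole lengths include an $m$-progression. These lengths are even, and $m\ge(k-1)^{g/120}$. \qed

\section{Proof of Theorem~\ref{thm-structure}}

To change the parity, we will join a frame to an odd hole by two paths that are far apart. The paths are supplied by the following theorem of Albrechtsen, Huynh, Jacobs, Knappe and Wollan, proved independently by Georgakopoulos and Papasoglu.

\begin{theorem}\label{menger}{\em (\cite{AHJ,GP})}
There is a positive integer $\lambda$ such that the following holds for every connected graph $H$, all sets $X,Y\subseteq V(H)$, and every integer $d\ge1$. Either $H$ has two paths from $X$ to $Y$ at distance at least $d$ from each other, or some ball of radius $\lambda d$ in $H$ meets every path from $X$ to $Y$.
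\end{theorem}

The vertex at which such a path reaches the frame may have many neighbors in the frame. The next lemma deals with this by choosing the ring after the two vertices are known.

\begin{lemma}\label{terminals}
Let $H$ have girth at least $51r$, and let $m\ge6r$. Let $F$ be an $(r,100m)$-frame in $H$ whose nodes have diameter at most $4r$ and whose legs have length at least $2$. Then $F$ has an induced subgraph $F^*$, containing a cycle, with the following property. If $x,y\in V(H)\setminus V(F^*)$ both have neighbors in $F^*$ and $d_H(x,y)\ge26r$, then the lengths of the induced $xy$-paths with interior in $F^*$ include an $m$-progression.
\end{lemma}
\pf The node graph of $F$ has minimum degree at least 4. So it has a 2-connected block $I$ and a node $s_0$ of $I$ such that no other node of $I$ has a neighbor outside $I$. Let $F^*$ be induced by the union of the nodes of $I$. It contains a cycle, since $I$ does.

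Let $x$ and $y$ be as in the statement. Call a vertex of $F^*$ an {\em attachment} if it is adjacent to $x$ or $y$. By the girth and the bound on $d_H(x,y)$,
\begin{equation}\label{far}
\mbox{distinct attachments are at distance at least $26r-2$ in $F^*$.}
\end{equation}
Whenever an attachment is a leaf of a switch and is adjacent to a station of $I$, move it into that station. By (\ref{far}), each switch loses at most one vertex, each station gains at most one, and no new leaf is an attachment. Thus $F$ is still an $(r,100m)$-frame, $I$ and $F^*$ are unchanged, and now
\begin{equation}\label{noleaf}
\mbox{no attachment lying in a switch is adjacent to a station of $I$.}
\end{equation}

Let $X$ and $Y$ be the sets of nodes of $I$ containing a neighbor of $x$ and of $y$, respectively. A shortest path of $I$ from $X$ to $Y$ has at least four internal nodes, since otherwise $d_H(x,y)\le25r+6$. Let $I'$ be the component of $I-(X\cup Y)$ containing these internal nodes. Let $U$ be the set of stations of $I'$ other than $s_0$. Then $U\ne\emptyset$.

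Let $S\in U$. The tree $\St_F(S)\cap F^*$ has diameter at most $25r+4$, so by (\ref{far}) it contains at most one attachment. Thus at most two branches at $S$ contain a node of $X\cup Y\cup\{s_0\}$. Every other branch has all its nodes in $I'$, and all its stations in $U$. Therefore $U$, together with the switches of $I'$ whose four stations lie in $U$, forms an $(r,100m-2)$-frame. By Lemma~\ref{ring}, this frame has a ring of size $n>16m$. We use the notation of (R1)--(R3).

Let $\Sigma$ be the subgraph of $I'$ traced by all the paths $P_i$ and $P_i'$. It is a union of cycles having a common edge, so it is 2-connected. Its only edges between different sets $L_i$ are those given by the last edges of the paths $P_i$.

\begin{claim}\label{link}
There are indices $1\le p\le q\le n$ with $q-p+1\ge5m$ such that, after possibly exchanging $x$ with $y$ and $X$ with $Y$, the graph $I'$ has two disjoint paths $Z_1,Z_2$ as follows. The path $Z_1$ goes from a node adjacent to $X$ to $A_p$, and its last edge corresponds to the last edge of $P_{p-1}$. The path $Z_2$ goes from $A_{q+1}$ to a node adjacent to $Y$. Their only node in $L_p\cup\cdots\cup L_q$ is $A_p$.
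\end{claim}
\pf Form $I^+$ from $I'$ by adding $x$, $y$ and an edge $xy$, joining $x$ to the nodes adjacent to $X$, and joining $y$ to the nodes adjacent to $Y$. Both $I^+-x$ and $I^+-y$ are connected. For a node $s$ of $I'$, each component of $I'-s$ is adjacent to $X\cup Y$, because $I-s$ is connected. So $I^+-s$ is connected too, and $I^+$ is 2-connected. By Menger's theorem, it has two disjoint paths from $\{x,y\}$ to $\Sigma$ that meet $\Sigma$ only in their ends $\alpha$ and $\beta$.

At most two of $L_1,\ldots,L_n$ contain $\alpha$ or $\beta$. So we can choose $p$ and $q$, with $q-p+1\ge(n-2)/3\ge5m$, such that $\Lambda=L_p\cup\cdots\cup L_q$ contains neither. The graph $\Sigma$ has two disjoint paths from $\{\alpha,\beta\}$ to $\{A_p,A_{q+1}\}$. They avoid $\Lambda\setminus\{A_p\}$, since $\{A_p,A_{q+1}\}$ separates this set from the rest of $\Sigma$. The one ending at $A_p$ starts outside $\Lambda$, so it enters $A_p$ by the edge from $L_{p-1}$. Joining the two pairs of paths, and deleting $x$ and $y$, gives $Z_1$ and $Z_2$. \qed

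Extend $Z_1$ by a node of $X$ and $Z_2$ by a node of $Y$. Let $x'$ and $y'$ be the attachments in these two nodes, which are unique by (\ref{far}). Following the extended paths, fix a straight path from $x'$ to $a_p$ and a straight path from $a_{q+1}$ to $y'$. The first meets $A_p$ only in $a_p$. Inserting one of $P_i,P_i'$ for each $i=p,\ldots,q$ gives a straight $x'y'$-path. It is induced by (\ref{straight}) and (\ref{noleaf}), and its only attachments are $x'$ and $y'$. So adding $x$ and $y$ gives an induced $xy$-path. Since $(5m-16r)/2\ge m$, the lemma follows from (R3). \qed

We turn to Theorem~\ref{thm-structure}. With $\lambda$ as in Theorem~\ref{menger}, put
$$g_0=52000\lambda,\qquad \varepsilon=\frac1{1100\lambda}.$$
Let $G$, $g$ and $k$ be as in the theorem. We may assume that $G$ is connected. Put
$$r=\left\lfloor\frac g{520\lambda}\right\rfloor,\qquad \sigma=26\lambda r,\qquad m=(k-1)^{r/2}.$$
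Then $r\ge100$, $g\ge20\sigma$, $m\ge6r$ and $m\ge(k-1)^{\varepsilon g}$.

By Proposition~\ref{girth}$(b)$, a ball of radius $2\sigma$ induces a tree, so it is not all of $G$. Choose a vertex $z$ and a component $K$ of $G-B_G(z,2\sigma)$ so that
\begin{equation}\label{minimal}
\mbox{$|K|$ is minimum over all choices of $z$ and $K$.}
\end{equation}
The ball $B_G(z,2\sigma+1)$ also induces a tree. So each vertex of $K$ has at most one neighbor outside $K$, and the vertices having one are pairwise nonadjacent. If $G[K]$ is bipartite, then $K$ is reducible. We may therefore assume that $G[K]$ is not bipartite.

Let $T$ be the union of the paths in the tree $B_G(z,2\sigma)$ from $z$ to the vertices that have a neighbor in $K$. Root $T$ at $z$, and let $H=G[K\cup V(T)]$. Then $H$ is connected and contains every neighbor of every vertex of $K$.

Let $C$ be a shortest odd cycle of $H$. As is well known, the distance in $H$ between two vertices of $C$ equals their distance along $C$. In particular $C$ is a hole, and by Proposition~\ref{girth}$(a)$, every path of $H$ of length less than $g/2$ with both ends on $C$ lies in $C$. It follows that
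\begin{equation}\label{unicyclic}
\mbox{$C$ is the only cycle of $H[B_H(C,2)]$.}
\end{equation}
Indeed, take a breadth-first forest rooted at the vertices of $C$. An edge within $B_H(C,2)$ lying neither in this forest nor in $C$ would give a cycle of length at most 5, or a path of length at most 5 with ends on $C$ that does not lie in $C$.

\begin{claim}\label{room}
The graph $J=G[K\setminus B_H(C,2)]$ satisfies the hypotheses of Lemma~$\ref{frame}$.
\end{claim}
\pf The graph $G[K]$ is connected and has minimum degree at least 2, and its vertices of degree 2 are pairwise nonadjacent. So it has more edges than vertices, and hence more than one cycle. By (\ref{unicyclic}), $J$ is nonempty.

Let $R$ be a ball of radius $2r$ in $J$. Since $\delta(G)\ge k$, it suffices to show that at most two edges of $G$ join $R$ to $V(G)\setminus V(J)$. Each such edge ends in $B_G(z,2\sigma)$ or in $B_H(C,2)$. Two edges of the first kind would lie in a cycle of length at most $4\sigma+4r+2<g$.

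Suppose that there are two edges of the second kind. Extend each to $C$ by a path of length at most 2 in $H$. The vertices reached are at distance at most $4r+6$ in $H$, and hence along $C$. So the ends of the two edges are joined within $B_H(C,2)$ by a path of length at most $4r+10$, and within $R$ by a path of length at most $4r$. This gives a cycle of length at most $8r+12<g$, a contradiction. \qed

By Lemma~\ref{frame}, $J$ has a frame to which Lemma~\ref{terminals} applies in the graph $H$. Let $F^*$ be the subgraph given by that lemma. Its distance from $C$ in $H$ is at least 3.

\begin{claim}\label{noball}
No ball of radius $\sigma$ in $H$ meets every path of $H$ from $C$ to $F^*$.
\end{claim}
\pf Suppose that $B=B_H(w,\sigma)$ does. If $B$ is disjoint from $T$, let $S=B$ and $z'=w$. Otherwise, $B\cap T$ is a subtree of $T$ by Proposition~\ref{girth}$(a)$, because any two of its vertices are joined in $B$ by a path of length at most $2\sigma$ and in $T$ by a path of length at most $4\sigma$. In this case let $z'$ be the vertex of this subtree nearest to $z$, and let $S$ consist of $B$ and all descendants of $z'$ in $T$. In both cases,
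$$B\subseteq S\subseteq B_G(z',2\sigma),\quad\mbox{and $T-S$ is connected or empty.}$$

Each component of the subgraph induced by $B_G(z,2\sigma)\cup B_G(z',2\sigma)$ has diameter at most $8\sigma+1$. So this subgraph is a forest by Proposition~\ref{girth}$(b)$. Both $C$ and $F^*$ contain cycles, so there are vertices $a\in V(C)$ and $b\in V(F^*)$ outside both balls. They belong to $K$, and they lie in different components of $H-S$ since $B\subseteq S$.

One of these two components, say $K'$, is disjoint from $T$. Then $K'$ is a proper subset of $K$, as it contains only one of $a$ and $b$. All neighbors of $K'$ in $G$ lie in $H$, so $K'$ is a component of $G-S$. It has a vertex outside $B_G(z',2\sigma)$, and this ball contains $S$. Hence $K'$ contains a component of $G-B_G(z',2\sigma)$, contrary to (\ref{minimal}). \qed

By Claim~\ref{noball} and Theorem~\ref{menger}, $H$ has two paths from $C$ to $F^*$ at distance at least $26r$ from each other. Traverse the first one from $C$, and let $x$ be its first vertex with a neighbor in $F^*$. Then $x\notin V(F^*)$, and $x$ is at distance at least 2 from $C$. Let $x_0$ be the last vertex before $x$ with a neighbor on $C$, and let $R_1$ be an induced $x_0x$-path using only vertices of the segment from $x_0$ to $x$. Then $R_1$ is disjoint from $C$ and $F^*$. Among its vertices, only $x_0$ has a neighbor on $C$, and only $x$ has a neighbor in $F^*$. By (\ref{unicyclic}), $x_0$ has exactly one neighbor $x_C$ on $C$. Define $y,y_0,R_2,y_C$ from the second path in the same way.

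The paths $R_1$ and $R_2$ are anticomplete, the vertices $x_C$ and $y_C$ are distinct and nonadjacent, and $d_H(x,y)\ge26r$. By Lemma~\ref{terminals}, there are induced $xy$-paths with interior in $F^*$ whose lengths form an $m$-progression. Each of them forms a hole together with $R_1$, $R_2$ and either of the two arcs of $C$ between $x_C$ and $y_C$. These arcs have different parities, so for one of them all the resulting holes are odd. Thus $G$ has holes of $m\ge(k-1)^{\varepsilon g}$ consecutive odd lengths. This completes the proofs of Theorems~\ref{thm-structure} and~\ref{thm-odd}. \qed

\section{Remarks}

We have not tried to optimize the constants. Our arguments say nothing about small girth, and they leave Conjecture~\ref{conj-chen} unsettled for the finitely many values of $l$ with $2l+1<g_0$.

The hypotheses cannot be weakened in the most obvious ways. In Theorem~\ref{thm-even}, minimum degree 3 cannot be replaced by average degree 3. Subdividing every edge once in a bipartite graph of large degree and girth gives average degree close to 4, and all cycle lengths are then divisible by 4. In Theorem~\ref{thm-odd}, it is not enough to assume that the graph is non-bipartite and has large minimum degree, since one can attach bipartite blocks at the vertices of an odd cycle. The exponential bound also fails if girth is replaced by odd girth, since there are 4-chromatic graphs of odd girth at least $g$ with $O(g^2)$ vertices \cite{NT}.

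The two arcs at the end of Section 4 give one progression of odd lengths and one of even lengths. The arcs may differ greatly in length, and we have not shown that the progressions can be made to interleave. We expect that they can.

\begin{conjecture}
There is a constant $\varepsilon'>0$ such that, for all sufficiently large $g$, every graph $G$ of girth at least $g$ with $\chi(G)\ge4$ has holes of at least $2^{\varepsilon' g}$ consecutive lengths.
\end{conjecture}

\end{document}
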